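\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\I}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Heat kernel for arbitrary L\'evy measures]{Heat kernel of nonlocal operators with arbitrary symmetric L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlocal operators whose jump kernel is comparable to a symmetric L\'evy measure, with H\"older continuous density. Nothing else is assumed about the measure. We prove that the operator has a heat kernel if and only if the corresponding L\'evy process has transition densities, and that the kernel is bounded if and only if these densities are. We estimate its supremum from both sides and give an integrable majorant.
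\end{abstract}

\maketitle

\section{Introduction and main results}

A jump process in $\Rd$ is specified by its L\'evy kernel $\nu(x,du)$, the rate of jumps from $x$ to $x+u$. Two questions are basic for its analysis. Do the transition probabilities have a density, the heat kernel? If so, how large is it? For elliptic diffusions with H\"older coefficients both are answered by comparison with Brownian motion. For jumps, the natural model is a L\'evy process whose L\'evy measure $\nu_0$ is comparable to $\nu(x,\cdot)$. We show that this model decides both questions for \emph{every} symmetric $\nu_0$, provided that $\nu(x,du)/\nu_0(du)$ is H\"older continuous in $x$.

Our starting point is the paper of Bogdan, Knopova and Sztonyk \cite{BKS}. There $\nu_0$ is $\alpha$-stable and satisfies a Hausdorff-type condition of order $\gamma>d-\alpha$, and other radial profiles are proposed for further study. Kernels comparable to isotropic ones were treated by Chen and Zhang \cite{CZ}, Kim, Song and Vondra\v cek \cite{KSV}, and Grzywny and Szczypkowski \cite{GS}. Singular measures appear in Kulczycki and Ryznar \cite{KR}, Knopova and Kulik \cite{KK}, and Knopova, Kulik and Schilling \cite{KKS}, and for Dirichlet forms in Kassmann, Kim and Kumagai \cite{KKK}. The $L^p$ theory of stable-like operators was developed in \cite{MP,DJK}, and recently in \cite{CKP,DJK2,Ryu}. In all these works the symbol grows at least like a power of $|\xi|$.

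Levi's method, used in \cite{BKS}, relies on precise bounds for the model density and its derivatives. The freezing method of Debussche and Fournier \cite{DF} needs a power rate of smoothing. Neither is available here. A L\'evy process may smooth arbitrarily slowly, and no general criterion for the existence of its densities is known, see \cite[\S27]{Sato}. We therefore compare semigroups directly. We write the process as $X+Y$, where $X$ is an autonomous process with fewer jumps. If $Y$ were independent of $X$, then the regularity of the law of $X$ would pass to the sum. We replace independence by a maximal inequality in $L^q$, in which the supremum runs over the trajectories of $X$. The inequality is built on the martingale method of Ba\~nuelos and Bogdan \cite{BB}.

We now describe the setting. Let $d\ge1$ and let $\nu_0$ be a symmetric L\'evy measure on $\Rd$. For $r>0$ let $\nu_r$ be its restriction to $\{|u|>r\}$. We put
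\[
\psi(\xi)=\int(1-\cos\xi\cdot u)\,\nu_0(du),\qquad K(r)=\int\Big(1\wedge\frac{|u|^2}{r^2}\Big)\nu_0(du),
\]
\[
\Phi(t)=(2\pi)^{-d}\int e^{-t\psi(\xi)}\,d\xi\in(0,\infty].
\]
Let $\mu_t$ be the probability measure with Fourier transform $e^{-t\psi}$. It has a bounded density if and only if $\Phi(t)<\infty$, and then $\Phi(t)$ is the maximum of the density. We consider the operator
\begin{equation}\label{L}
Lf(x)=\frac12\int\big[f(x+u)+f(x-u)-2f(x)\big]h(x,u)\,\nu_0(du)
\end{equation}
under a single assumption, which is condition \textbf{A2} of \cite{BKS}.
\begin{itemize}
\item[\textbf{A}.] The function $h$ is Borel, $h(x,u)=h(x,-u)$, and for some $M_0\ge1$, $\eta\in(0,1]$,
\[
M_0^{-1}\le h(x,u)\le M_0,\qquad |h(x,u)-h(y,u)|\le M_0|x-y|^\eta .
\]
\end{itemize}
As a preliminary step, we verify in Section~\ref{s:semi} that the closure of $(L,C_c^\infty)$ generates a Feller semigroup $P_t$. Its transition probabilities are denoted by $P_t(x,\cdot)$. Throughout the paper
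\[
c=(8M_0)^{-2}.
\]
For a probability measure $\mu$ and $a>0$ we let
\[
\Omega(\mu,a)=\sup\{\mu(A):\ |A|\le a\},
\]
where $|A|$ is the Lebesgue measure of $A$. Thus $\mu$ has a density if and only if $\Omega(\mu,a)\to0$ as $a\to0$. Our first theorem settles the existence of the heat kernel.

\begin{theorem}\label{t:exist}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\mu_t$ has a density for every $t>0$.
\item[(b)] $P_t(x,\cdot)$ has a density for all $t>0$ and $x\in\Rd$.
\item[(c)] There is $x\in\Rd$ such that $P_t(x,\cdot)$ has a density for every $t>0$.
\item[(d)] $P_tf$ is continuous for every $t>0$ and every bounded Borel function $f$.
\end{itemize}
Moreover, for $q>1$ and $T>0$ there is $C=C(d,\eta,M_0,q,T)$ such that
\begin{equation}\label{conc}
C^{-1}\,\Omega(\mu_{t/c},a)^q\le\Omega(P_t(x,\cdot),a)\le C\,\Omega(\mu_{ct},a)^{1/q}
\end{equation}
for all $x\in\Rd$, $a>0$ and $t>0$ with $tK(1)\le T$.
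\end{theorem}

The second theorem describes the size of the kernel.

\begin{theorem}\label{t:est}
For $T>0$ there is $C=C(d,\eta,M_0,T)$ with the following properties. Let $t>0$, $0<r\le1$ and $tK(r)\le T$.

{\rm(i)} If $\Phi(ct)<\infty$, then $P_t$ has a kernel $p_t(x,y)$ which is continuous on $\Rd\times\Rd$, and
\begin{equation}\label{upper}
p_t(x,y)\le C\,\Phi(ct)\sum_{n=0}^\infty\frac{(Ct)^n}{n!}\int\exp\Big(-\frac{|y-x-u|}{Cr}\Big)\,\nu_r^{*n}(du).
\end{equation}

{\rm(ii)} If $x\in\Rd$ and $P_t(x,\cdot)$ has a density $p_t(x,\cdot)$, then
\[
\esssup_y\,p_t(x,y)\ge C^{-1}\Phi(2t/c).
\]
\end{theorem}

The sum in \eqref{upper} is a bounded and integrable function of $y-x$. Hence, for $t\le1$ and every $x$, the supremum of $p_t(x,\cdot)$ lies between constant multiples of $\Phi(2t/c)$ and $\Phi(ct)$. The heat kernel is bounded for all (for some) $t>0$ if and only if $e^{-t\psi}$ is integrable for all (for some) $t>0$.

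Both theorems come from a pointwise domination of one semigroup by another.

\begin{theorem}\label{t:dom}
Let $P_t$ and $\tilde P_t$ correspond to two functions $h$ and $\tilde h$ satisfying {\bf A}. For $q>1$ and $T>0$ there is $C=C(d,\eta,M_0,q,T)$ with the following property. If $tK(1)\le T$, $x\in\Rd$ and $f\in C_c$, then there is a Borel function $F\ge0$ such that
\[
|P_tf(x)|^q\le\tilde P_{ct}(F^q)(x),\qquad \|F\|_q\le C\|f\|_q,\qquad \|F\|_\infty\le C\|f\|_\infty .
\]
\end{theorem}

The paper is organized as follows. Section~\ref{s:aux} contains estimates of L\'evy operators. In Section~\ref{s:semi} we construct the semigroup. Theorems~\ref{t:dom} and~\ref{t:exist} are proved in Section~\ref{s:dom}, and Theorem~\ref{t:est} in Section~\ref{s:est}.

We close the introduction with examples and comments. For non-degenerate stable $\nu_0$ and $t\le1$ we may take $r=t^{1/\alpha}$. Under the assumptions of \cite{BKS}, the convolution estimate \cite[Proposition 2.5]{BKS} then turns \eqref{upper} into the upper bound for $p_t$ proved there. Compound bounds of the form \eqref{upper} were introduced, under growth conditions on the symbol, in \cite{KK}.

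If $\psi(\xi)=\sum_j\log(1+\xi_j^2)$, then $\nu_0$ lives on the coordinate axes. The heat kernel exists for all $t$, is unbounded for small $t$, and is bounded for large $t$. If $\psi(\xi)=\sum_j\log(1+\log(1+\xi_j^2))$, then it exists and is never bounded. For an atomic example let $d=1$ and give mass $(\log k)^2$ to each of the points $\pm2^{-k}$, $k\ge2$. The $k$-th pair contributes at least $2(\log k)^2$ to $\psi(2\pi y)$ if the binary digits of $|y|$ at $2^{k-1}$ and $2^{k-2}$ differ. Therefore $\Phi(t)\le2\prod_k(1+e^{-2t(\log k)^2})<\infty$. The heat kernel is bounded and continuous for all $t$, although $\psi(2\pi2^n)=O((\log n)^2)$.

The change of time in our estimates is unavoidable, as constant $h$ already shows. We do not know whether $q=1$ is allowed in \eqref{conc}. We do not obtain pointwise lower bounds for $p_t(x,y)$, and non-symmetric jumps are not covered.

\section{Auxiliary estimates}\label{s:aux}

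\subsection{Notation and preliminaries}
We fix $M\ge1$ and assume that $K(1)\le M$. Let $\CC$ be the class of functions satisfying \textbf{A} with $M$ in place of $M_0$, and let $\theta=\eta/2$. Constants may depend on $d,\eta,M$ and the exponents involved. They do not otherwise depend on $\nu_0$. The exponents $p,q$ lie in $(1,\infty)$, and $p',q'$ are their conjugates. Functions are real, except in resolvent estimates.

A \emph{coefficient} is a bounded Borel function $g(x,u)$ which is even in $u$. We define $L_g$ by \eqref{L} with $g$ in place of $h$. We write
\[
\tau_vf=f(\cdot+v),\qquad \delta_vf=\tau_vf-f,\qquad g^v(x,u)=g(x+v,u),
\]
so that $\tau_vL_g=L_{g^v}\tau_v$. Let $S_tf=\mu_t*f$, let $Z$ be the corresponding L\'evy process, and let $\tilde N$ be its compensated jump measure. The generator of $S_t$ is $\A=L_1$. Its domain in $L^p$ is denoted by $D_p$, with $\|f\|_{D_p}=\|f\|_p+\|\A f\|_p$. The space $W^{2,p}$ embeds in $D_p$ and is invariant under $S_t$, so $C_c^\infty$ is dense in $D_p$.

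We shall use the Besov embedding theorem in the following form.
\begin{itemize}
\item[(E)] Let $d/p<\beta<1$. If $\|f\|_p\le1$ and $\|\delta_vf\|_p\le|v|^\beta$ for $|v|\le1$, then $f$ has a version in $C_0$ whose $C^{\beta-d/p}$ norm is at most $C$. If the hypotheses hold with the norm of $L^p(B(0,3))$, then $|f|\le C$ a.e.\ on $B(0,1)$.
\end{itemize}

Our first lemma concerns the first order expression
\[
Bf(x)=\int|\delta_uf(x)|\,(1\wedge|u|)\,\nu_0(du).
\]

\begin{lemma}\label{l:B}
For every $\varepsilon>0$ we have $\|Bf\|_p\le\varepsilon\|\A f\|_p+C_\varepsilon\|f\|_p$, $f\in C_c^\infty$.
\end{lemma}

\begin{proof}
Let $\kappa$ vanish near $0$ and satisfy $|\kappa(u)|\le1\wedge|u|$. Put $I_t=\int_0^t\!\int\kappa\,d\tilde N$. For bounded $\phi$ the Mecke formula \cite[Theorem 4.1]{LP} gives
\[
\E[\phi(x+Z_t)I_t]=t\int\delta_uS_t\phi(x)\,\kappa(u)\,\nu_0(du).
\]
Let $r=2\vee p'$. By Kunita's inequality \cite[Theorem 4.4.23]{App},
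\[
\E|I_t|^r\le C\Big(t\int\kappa^2d\nu_0\Big)^{r/2}+Ct\int|\kappa|^rd\nu_0\le C(t^{r/2}+t).
\]
We apply H\"older's inequality and take the supremum over $\kappa$ to get
\[
BS_t\phi\le C(t^{-1/2}+t^{1/r-1})(S_t|\phi|^p)^{1/p}.
\]
Now $f=\int_0^\infty e^{-\lambda t}S_t(\lambda-\A)f\,dt$. Hence $\|Bf\|_p\le C\lambda^{-1/r}\|(\lambda-\A)f\|_p$ for $\lambda\ge1$, and we take $\lambda$ large.
\end{proof}

\subsection{A maximal inequality}
For a single coefficient the next lemma is the multiplier theorem of \cite{BB}, and we follow its proof. Taking a supremum over the frozen variable is familiar from the stable case \cite{MP,DJK}.

\begin{lemma}\label{l:max}
Let $E\subset\mathbb R^m$ have diameter at most $4$, and let $\beta\in(0,1]$. Let $g_a(u)$, $a\in E$, be coefficients independent of $x$, with $|g_a|\le1$ and $|g_a-g_b|\le|a-b|^\beta$. Then
\[
\Big\|\sup_{a\in E}|L_{g_a}f|\Big\|_p\le C(m,\beta,p)\|\A f\|_p,\qquad f\in C_c^\infty .
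\]
\end{lemma}

\begin{proof}
We first prove that for $r\ge2$ and coefficients $g_1(u),\dots,g_n(u)$ bounded by $1$,
\begin{equation}\label{fin}
\Big\|\max_i|L_{g_i}f|\Big\|_p\le C(p,r)\,n^{1/r}\|\A f\|_p .
\end{equation}
Replacing $\nu_0$ by $\nu_\varepsilon$ and letting $\varepsilon\to0$, we may assume that $\nu_0$ is finite. Let $\phi=\A f$ and fix $t>0$, $x\in\Rd$. For $s\le t$ we consider the martingales $F_s=S_{t-s}\phi(x+Z_s)$ and
\[
F^i_s=\int_0^s\!\!\int g_i(u)\,\delta_uS_{t-b}\phi(x+Z_{b-})\,\tilde N(db,du).
\]
The same integral with $g_i=1$ equals $F_s-F_0$, so $[F^i]\le[F]$. The $\ell^r$-valued Burkholder--Davis--Gundy inequality \cite[Theorem 1.1]{VY} states that
\[
\E\Big(\sum_i|F_t^i|^r\Big)^{p/r}\le C(p,r)\,\E\Big(\sum_i[F^i]_t^{r/2}\Big)^{p/r}.
\]
Combining it with the scalar inequality for $F$, we get
\[
\int\E\max_i|F^i_t|^p\,dx\le Cn^{p/r}\int\E|F_t|^p\,dx=Cn^{p/r}\|\A f\|_p^p .
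\]
For $\chi\in C_c$ the It\^o isometry and the symmetry of $\nu_0$ yield
\begin{align*}
\int\E[F_t^i\chi(x+Z_t)]\,dx&=\int_0^t\!\!\iint g_i(u)\,\delta_uS_s\phi\;\delta_uS_s\chi\,dx\,\nu_0(du)\,ds\\
&=-2\int_0^t\langle L_{g_i}S_{2s}\A f,\chi\rangle\,ds=\langle L_{g_i}(f-S_{2t}f),\chi\rangle .
\end{align*}
By the duality of $L^p(\ell^\infty_n)$ and $L^{p'}(\ell^1_n)$, \eqref{fin} holds with $f-S_{2t}f$ on the left. The Fourier multiplier of $L_{g_i}S_{2t}$ is bounded by $\psi e^{-2t\psi}\le1/t$. Letting $t\to\infty$ and using Fatou's lemma, we obtain \eqref{fin}.

Let $E_j\subset E$ be a $2^{-j}$-net with at most $C2^{jm}$ points, and let $\pi_ja$ be a point of $E_j$ nearest to $a$. Since $L_{g_a}f(x)$ is continuous in $a$,
\[
\sup_{a\in E}|L_{g_a}f|\le\max_{a\in E_0}|L_{g_a}f|+\sum_{j\ge0}\max_{a\in E_{j+1}}|L_{g_a-g_{\pi_ja}}f| .
\]
By \eqref{fin} the $j$-th term has norm at most $C2^{j(m/r-\beta)}\|\A f\|_p$. We take $r>m/\beta$.
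\end{proof}

We next localize. Fix $\varphi\in C_c^\infty(B(0,1))$ with $\|\varphi\|_p=1$. For $0<\rho\le1$ let $\varphi_z(x)=\rho^{-d/p}\varphi((x-z)/\rho)$, so that $\int\|\varphi_zf\|_p^p\,dz=\|f\|_p^p$. By the product rule, for every coefficient $g$,
\begin{equation}\label{comm}
|L_g(\varphi_zf)-\varphi_zL_gf|\le\|g\|_\infty\,\mathcal E_zf,
\end{equation}
where
\[
\mathcal E_zf=|f|\int|\delta_u\varphi_z+\delta_{-u}\varphi_z|\,\nu_0(du)+\int|\delta_uf|\,|\delta_u\varphi_z|\,\nu_0(du).
\]
Minkowski's inequality in the variable $z$ gives
\begin{equation}\label{comm2}
\Big(\int\|\mathcal E_zf\|_p^p\,dz\Big)^{1/p}\le C_\rho\big(\|f\|_p+\|Bf\|_p\big).
\end{equation}

\begin{lemma}\label{l:var}
Let $E\subset\mathbb R^m$ have diameter at most $2$. Let $g_a(x,u)$, $a\in E$, be coefficients bounded by $1$ and $\beta$-H\"older in $(a,x)$ with constant $1$. Then $\mathcal Sf=\sup_a|L_{g_a}f|$ satisfies $\|\mathcal Sf\|_p\le C\|f\|_{D_p}$ for $f\in C_c^\infty$.
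\end{lemma}

\begin{proof}
Take $\rho=1$. By \eqref{comm},
\[
|\varphi_z|\,\mathcal Sf\le\sup_{a\in E,\ |y-z|\le1}|L_{g_a(y,\cdot)}(\varphi_zf)|+\mathcal E_zf .
\]
By Lemma~\ref{l:max} and \eqref{comm}, the supremum has $L^p$ norm at most
\[
C\|\A(\varphi_zf)\|_p\le C\|\varphi_z\A f\|_p+C\|\mathcal E_zf\|_p .
\]
We integrate the $p$-th powers in $z$, and use \eqref{comm2} and Lemma~\ref{l:B}.
\end{proof}

Since $|\mathcal Sf-\mathcal Sf'|\le\mathcal S(f-f')$, the map $\mathcal S$ and the operators $L_{g_a}$ extend continuously to $D_p$, and $|L_{g_a}f|\le\mathcal Sf$ a.e.\ for each $a$. A function bounded by $C\varepsilon^\eta$ and $\eta$-H\"older with constant $C$ is $\theta$-H\"older with constant $2C\varepsilon^\theta$. Therefore Lemma~\ref{l:var} also gives
\begin{equation}\label{shift}
\|L_{h^v-h}f\|_p\le C|v|^\theta\|f\|_{D_p},\qquad h\in\CC,\ |v|\le1 .
\end{equation}

\section{The semigroup}\label{s:semi}

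This section is preparatory. We use the classical scheme of freezing the coefficients.

\subsection{Estimates in $L^p$}

\begin{proposition}\label{p:Lp}
There are $\omega,C$ such that for $h\in\CC$ and $\operatorname{Re}\lambda\ge\omega$ the operator $\lambda-L_h:D_p\to L^p$ is bijective, and
\begin{equation}\label{res}
|\lambda|\,\|f\|_p+\|f\|_{D_p}\le C\|(\lambda-L_h)f\|_p .
\end{equation}
It follows that $L_h$ generates an analytic semigroup $P_t^h$ on $L^p$. These semigroups are consistent for different $p$. For $0<t\le1$ and $|v|\le1$ we have $\|P_t^h\|_{p\to p}\le C$ and
\begin{equation}\label{an}
\|P^h_tf\|_{D_p}\le C\min\{\|f\|_{D_p},\,t^{-1}\|f\|_p\},\qquad
\|P_t^{h^v}-P_t^h\|_{p\to p}\le C|v|^\theta .
\end{equation}
\end{proposition}

\begin{proof}
Let $h_z(u)=h(z,u)$. The operator $L_{h_z}$ generates a symmetric Markov semigroup. By Stein's theorem \cite[Chapter III, Theorem 1]{Stein}, $\|\lambda(\lambda-L_{h_z})^{-1}\|_{p\to p}\le C(p)$ for $\operatorname{Re}\lambda>0$. Lemma~\ref{l:max}, applied to the measure $h_z\nu_0$ and the coefficient $1/(Mh_z)$, gives $\|\A f\|_p\le C\|L_{h_z}f\|_p$. Thus
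\[
|\lambda|\,\|f\|_p+\|\A f\|_p\le C\|(\lambda-L_{h_z})f\|_p .
\]
We apply this to $\varphi_zf$, with $f\in C_c^\infty$, and integrate the $p$-th powers in $z$. The substitution $v=z-x$ and \eqref{shift} give
\[
\int\|\varphi_zL_{h_z-h}f\|_p^p\,dz=\int|\varphi_0(-v)|^p\,\|L_{h^v-h}f\|_p^p\,dv\le C\rho^{\theta p}\|f\|_{D_p}^p .
\]
Together with \eqref{comm} and \eqref{comm2} this yields
\[
|\lambda|\,\|f\|_p+\|\A f\|_p\le C\|(\lambda-L_h)f\|_p+C\rho^\theta\|f\|_{D_p}+C_\rho(\|f\|_p+\|Bf\|_p),
\]
with $C$ independent of $\rho$. We choose $\rho$ small, then $\varepsilon$ in Lemma~\ref{l:B} small, and then $\omega$ large. This proves \eqref{res}.

Surjectivity follows by the method of continuity along $1-s+sh\in\CC$, $0\le s\le1$. The same argument in the intersection of two $L^p$ spaces gives consistency. By \cite[Propositions 2.1.1 and 2.1.11]{Lun}, \eqref{res} extends to a sector of half-angle larger than $\pi/2$, the semigroup is analytic, and the bounds for $P_t^h$ hold. In this sector the resolvent identity and \eqref{shift} give
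\[
\|(\lambda-L_{h^v})^{-1}-(\lambda-L_h)^{-1}\|_{p\to p}\le C|v|^\theta/|\lambda| .
\]
Inserting this into the Dunford integral, we get the last estimate in \eqref{an}.
\end{proof}

\subsection{The Feller property}

\begin{proposition}\label{p:Feller}
For $h\in\CC$ the closure of $(L_h,C_c^\infty)$ in $C_0$ generates a conservative Feller semigroup. It agrees with $P_t^h$ on $C_0\cap L^p$. The martingale problem for $(L_h,C_c^\infty)$ is well posed.
\end{proposition}

\begin{proof}
The operator $L_h$ maps $C_0^2$ continuously into $C_0$ and satisfies the positive maximum principle. By the Hille--Yosida--Ray theorem \cite[Theorem 4.2.2]{EK}, generation follows if $(\lambda-L_h)C_0^2$ is dense in $C_0$ for some $\lambda>0$.

Let $p>d/\theta$, $\lambda\ge\omega$, $f\in C_c^\infty$ and $w=(\lambda-L_h)^{-1}f\in D_p$. We have
\begin{equation}\label{dw}
(\lambda-L_{h^v})\delta_vw=\delta_vf+L_{h^v-h}w .
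\end{equation}
By \eqref{res} and \eqref{shift}, $\|\delta_vw\|_{D_p}\le C_f|v|^\theta$ for $|v|\le1$. The mollifications $w_n\in C_0^2$ of $w$ obey the same bound and converge to $w$ in $D_p$. Thus $f_n=(\lambda-L_h)w_n\to f$ in $L^p$. The identity \eqref{dw} for $w_n$ and $f_n$ gives $\|\delta_vf_n\|_p\le C_f|v|^\theta$. By (E) the functions $f_n$ are uniformly H\"older continuous, so $f_n\to f$ uniformly.

This proves the generation. It also shows that the resolvents in $C_0$ and $L^p$ agree on $C_c^\infty$, so the semigroups agree. If $f\in C_c^\infty$ and $f(0)=1$, then $L_h[f(\cdot/n)]\to0$ uniformly, which gives conservativeness. The last assertion follows from \cite[Theorems 4.2.7 and 4.4.1]{EK}.
\end{proof}

Let $Q_t^h$ be the semigroup obtained when $\nu_0$ is replaced by $\nu_0-\nu_1$, and let $Jf=M\int\tau_uf\,\nu_1(du)$. Adding a positive bounded operator to a generator increases a positive semigroup, as the Dyson--Phillips series shows. Since $\nu_1(\Rd)\le M$, for $f\ge0$ we obtain
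\begin{equation}\label{big}
e^{-M^2}Q^h_1f\le P^h_1f\le\sum_{n=0}^\infty\int_{s_0+\dots+s_n=1}Q^h_{s_0}JQ^h_{s_1}\cdots JQ^h_{s_n}f\,ds_1\cdots ds_n ,
\end{equation}
where all $s_i\ge0$.

\section{Domination}\label{s:dom}

\subsection{Common excessive majorants}
Fix $q$. A \emph{family} is a map $\mathbb R^{2d}\ni a\mapsto g_a\in\CC$ with $|g_a-g_b|\le M|a-b|^\eta$. A \emph{cell} is a set $\{g_a:|a-b|\le\varepsilon\}$, for some family and some $b$. The number $\varepsilon\in(0,1]$ is fixed by the next lemma. Its proof is an iteration in the spirit of Cordes and of Rubio de Francia.

\begin{lemma}\label{l:exc}
There are $\varepsilon,\omega,C$ such that for every cell $\mathcal G$ and every $\phi\in D_q$ there is $H\in D_q$ with $\|H\|_{D_q}\le C\|\phi\|_{D_q}$, $|\phi|\le H$ a.e., and
\[
P^g_tH\le e^{\omega t}H\quad\text{a.e., for all }g\in\mathcal G\text{ and }t>0 .
\]
\end{lemma}

\begin{proof}
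Let $\mathcal Sf=\sup_{|a-b|\le\varepsilon}|L_{g_a-g_b}f|$. Lemma~\ref{l:var} with $\beta=\theta$ gives $\|\mathcal Sf\|_q\le C\varepsilon^\theta\|f\|_{D_q}$. The operator $R=(\omega-L_{g_b})^{-1}:L^q\to D_q$ is bounded and positive by Propositions~\ref{p:Lp} and~\ref{p:Feller}. For small $\varepsilon$ the equation
\[
H=R\big(|(\omega-L_{g_b})\phi|+\mathcal SH\big)
\]
is solved in $D_q$ by the contraction principle, and $\|H\|_{D_q}\le C\|\phi\|_{D_q}$. Positivity of $R$ gives $H\ge|\phi|$. For $g\in\mathcal G$ we have
\[
(\omega-L_g)H\ge\mathcal SH-L_{g-g_b}H\ge0 .
\]
Therefore $H-e^{-\omega t}P_t^gH=\int_0^te^{-\omega s}P^g_s(\omega-L_g)H\,ds\ge0$.
\end{proof}

Let $\ell=(\mathcal G_1,\dots,\mathcal G_m)$ be a list of cells. A product $P^{g_1}_{r_1}\cdots P^{g_k}_{r_k}$ \emph{follows} $\ell$ if $r_1+\dots+r_k\le1$ and $g_j\in\mathcal G_{i_j}$ for some $i_1\le\dots\le i_k$. The number $k$ of factors is arbitrary.

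\begin{lemma}\label{l:path}
Let $\phi\in C_0\cap D_q$, and let $V_\ell$ be the pointwise supremum of $|\Pi\phi|$ over all products $\Pi$ which follow $\ell$. Then $V_\ell$ is Borel, $V_\ell\le\|\phi\|_\infty$ and $\|V_\ell\|_q\le C^m\|\phi\|_{D_q}$.
\end{lemma}

\begin{proof}
Let $H_{m+1}=\phi$. For $i=m,\dots,1$ let $H_i$ be given by Lemma~\ref{l:exc} for the cell $\mathcal G_i$ and the function $H_{i+1}$. Then $|\phi|\le H_m\le\dots\le H_1$ and $\|H_1\|_q\le C^m\|\phi\|_{D_q}$. Applying the factors of $\Pi$ from right to left, we get $|\Pi\phi|\le e^\omega H_1$ a.e. The functions $|\Pi\phi|$ are continuous. By Lindel\"of's theorem $V_\ell$ is the supremum of countably many of them, so $V_\ell\le e^\omega H_1$ a.e.
\end{proof}

\subsection{Splitting the process}
Theorem~\ref{t:dom} needs only $n=1$ in the next result. The general case is used in Section~\ref{s:est}.

\begin{proposition}\label{p:split}
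Let $h_0,h_1,\dots,h_n\in\CC$ satisfy $h_i(y,u)-h_0(z,u)\ge1/M$ for all $i\ge1$ and all $y,z,u$. Let $U=P^{h_1}_{s_1}\cdots P^{h_n}_{s_n}$, where $s_1+\dots+s_n=1$. For $x\in\Rd$ and $\phi\in C_0\cap D_q$ there is a Borel function $F\ge0$ such that
\[
|U\phi(x)|^q\le P_1^{h_0}(F^q)(x),\qquad \|F\|_q\le C^n\|\phi\|_{D_q},\qquad \|F\|_\infty\le C\|\phi\|_\infty .
\]
\end{proposition}

\begin{proof}
Let $X$ be the Feller process with semigroup $Q^{h_0}_t$, started at $x$. Its jumps have size at most $1$. For $i\ge1$ and $(w,z)\in\mathbb R^{2d}$ let
\[
g^{(i)}_{w,z}(y,u)=h_i(y+w,u)-h_0(z,u)\I_{\{|u|\le1\}} .
\]
For each $i$ this is a family, with $2M$ in place of $M$. We use Lemma~\ref{l:path} with this constant.

\emph{Step 1: a representation of $U$.} We consider functions of $(z,y)\in\mathbb R^{2d}$. Let $\B_0$ be the generator of $X$, acting on $z$. For $i\ge1$ let $\B_i$ act on $y$ as the operator \eqref{L} with coefficient $g^{(i)}_{z,z}$. Proposition~\ref{p:Feller} holds in every dimension and allows degenerate L\'evy measures. So it applies to each of $\B_0$, $\B_i$ and $\B_0+\B_i$.

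If $f\in C_c^\infty(\Rd)$, then $\B_0+\B_i$ maps $f(z+y)$ to $(L_{h_i}f)(z+y)$. Hence the sum of the two components of the process generated by $\B_0+\B_i$ solves the martingale problem for $L_{h_i}$. By uniqueness, for $\Psi(z,y)=\phi(z+y)$,
\[
U\phi(x)=e^{s_1(\B_0+\B_1)}\cdots e^{s_n(\B_0+\B_n)}\Psi(x,0).
\]
Divide each of the $n$ consecutive time intervals into $m$ equal parts. This gives points $0=t_0\le\dots\le t_{nm}=1$. Let $r_j=t_j-t_{j-1}$, and let $i(j)$ be the index of the interval from which the $j$-th part comes. Since $C_c^\infty$ is a core for $\B_0+\B_i$, Trotter's formula \cite[Corollary 1.6.7]{EK} yields
\[
U\phi(x)=\lim_{m\to\infty}\Big(\prod_{j=1}^{nm}e^{r_j\B_{i(j)}}e^{r_j\B_0}\Big)\Psi(x,0).
\]
Here the strong convergence on $C_0(\mathbb R^{2d})$ implies weak convergence of the probability kernels, so the bounded continuous function $\Psi$ is admissible.

In this product the variable $z$ runs through $X_{t_0},\dots,X_{t_{nm}}$, regardless of $y$. At the $j$-th step $y$ evolves with $z$ frozen at $X_{t_{j-1}}$. We condition on $X$ and translate the variable $y$ by $X_1$. This gives
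\begin{equation}\label{rep}
U\phi(x)=\lim_{m\to\infty}\E\big[(P^{g_1}_{r_1}\cdots P^{g_{nm}}_{r_{nm}}\phi)(X_1)\big],\qquad
g_j=g^{(i(j))}_{X_{t_{j-1}}-X_1,\;X_{t_{j-1}}} .
\end{equation}

\emph{Step 2: coding the trajectory.} Let $\delta=\varepsilon/5$, $\sigma_0=0$ and
\[
\sigma_{k+1}=\inf\{t>\sigma_k:|X_t-X_{\sigma_k}|>\delta\},\qquad N=\max\{k:\sigma_k\le1\}.
\]
Take $\chi\in C_b^2$ with $0\le\chi\le1$, $\chi(x)=0$ and $\chi(z)=1$ for $|z-x|\ge\delta$. Dynkin's formula gives $\E e^{-\lambda\sigma_1}\le C/\lambda$ for $\lambda>0$, uniformly in $x$. By the strong Markov property, $\mathbb P(N\ge k)\le e^\lambda(C/\lambda)^k$. Since $\lambda$ is arbitrary,
\begin{equation}\label{N}
\E\,b^N\le C_b\qquad\text{for every }b>1 .
\end{equation}
Let $\xi_k$ be a point of the lattice $x+\delta d^{-1/2}\mathbb Z^d$ nearest to $X_{\sigma_k}$. Then $\xi_0=x$ and $|\xi_{k+1}-\xi_k|\le1+3\delta$. So, given $N$, the sequence $(\xi_0,\dots,\xi_N)$ takes at most $C^N$ values. If $\sigma_k\le t<\sigma_{k+1}$ and $t\le1$, then
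\[
|(X_t-X_1,X_t)-(\xi_k-\xi_N,\xi_k)|\le\sqrt{20}\,\delta<\varepsilon .
\]
Define $k(j)$ by $\sigma_{k(j)}\le t_{j-1}<\sigma_{k(j)+1}$. We see that $g_j$ lies in the cell of the family $g^{(i(j))}$ with center $(\xi_{k(j)}-\xi_N,\xi_{k(j)})$. The pairs $(k(j),i(j))$ lie on a monotone lattice path from $(0,1)$ to $(N,n)$. There are at most $2^{N+n}$ such paths, each with $N+n$ vertices.

Consequently, for every $k\ge0$ there is a non-random set $\mathcal L_k$ of at most $C^{k+n}$ lists of $k+n$ cells, independent of $m$, with the following property. On the event $\{N=k\}$ the product in \eqref{rep} follows one of the lists in $\mathcal L_k$.

\emph{Step 3: conclusion.} Let $W_k=\max_{\ell\in\mathcal L_k}V_\ell$. By Lemma~\ref{l:path}, $\|W_k\|_q\le C_1^{k+n}\|\phi\|_{D_q}$ for some $C_1\ge1$. Put $W=\sup_k(2C_1)^{-k}W_k$. Then
\[
W\le\|\phi\|_\infty,\qquad \|W\|_q\le2C_1^n\|\phi\|_{D_q}.
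\]
By \eqref{rep}, $|U\phi(x)|\le\E[(2C_1)^NW(X_1)]$. H\"older's inequality, \eqref{N} and \eqref{big} now give
\[
|U\phi(x)|^q\le C\,Q_1^{h_0}(W^q)(x)\le C\,P_1^{h_0}(W^q)(x).
\]
We take for $F$ a constant multiple of $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:dom}}
We replace $\nu_0$ by $(t/2)\nu_0$. Then $P_t$ becomes $P_1^hP_1^h$, and $\tilde P_{ct}$ becomes $P_1^{h_0}$ with $h_0=2c\tilde h\le1/(2M_0)$. Proposition~\ref{p:split} applies with $n=1$, $h_1=h$, $\phi=P_1^hf$, and with $M$ depending only on $M_0$ and $T$. We have $\|\phi\|_\infty\le\|f\|_\infty$, and $\|\phi\|_{D_q}\le C\|f\|_q$ by \eqref{an}. \qed

\subsection{Proof of Theorem~\ref{t:exist}}
Let $\mu$ be a probability measure. Its Lebesgue decomposition shows that $\Omega(\mu,a)$ is the mass of the singular part plus $\int_0^a\varrho^*$, where $\varrho^*$ is the decreasing rearrangement of the density of the absolutely continuous part. Hence $\int G\,d\mu\le\Omega(\mu,a)$ for every Borel $G$ with $0\le G\le1$ and $\int G\,dx\le a$.

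Let $|A|\le a$, and take an open set $O\supset A$ with $|O|\le2a$. We apply Theorem~\ref{t:dom} to $f\in C_c$ with $0\le f\le\I_O$. Then $F^q\le C$ and $\int F^q\le Ca$, so
\[
P_tf(x)^q\le C\,\Omega(\tilde P_{ct}(x,\cdot),a).
\]
Letting $f\uparrow\I_O$, we get $\Omega(P_t(x,\cdot),a)^q\le C\,\Omega(\tilde P_{ct}(x,\cdot),a)$. Taking the constant $1$ first for $\tilde h$ and then for $h$, we obtain both inequalities in \eqref{conc}.

Assume (a), and let $f$ be Borel with $|f|\le1$. By Lusin's theorem there is a continuous $f_a$ with $|f_a|\le1$ and $|\{f\ne f_a\}|\le a$. By \eqref{conc}, $P_tf_a\to P_tf$ uniformly as $a\to0$. The functions $P_tf_a$ are continuous, so (d) holds.

Assume (d), and let $|A|=0$. Since $P_t$ is bounded on $L^2$, we have $\|P_t\I_A\|_2\le C_t|O|^{1/2}$ for every open $O\supset A$. Thus $P_t\I_A=0$ a.e., and by continuity everywhere. This is (b).

Clearly (b) implies (c). Finally, (c) implies (a) by the first inequality in \eqref{conc}. \qed

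\section{Estimates of the heat kernel}\label{s:est}

\subsection{Bounded jumps}
Domination controls the $L^q$ norms of $p_t(x,\cdot)$ for $q<\infty$. To reach $q=\infty$ we also need norms in the other variable. We obtain them from the H\"older continuity of the kernel under simultaneous translation of both variables.

\begin{proposition}\label{p:bdd}
Let $M\ge2M_0$, $\nu_1=0$ and $\Phi_*:=\Phi(4c)<\infty$. Let $h_1,\dots,h_n$ satisfy {\bf A} and let $s_1+\dots+s_n=1$. Then $P^{h_1}_{s_1}\cdots P^{h_n}_{s_n}$ has a kernel $k$, and for every $x$ and almost every $y$,
\[
k(x,y)\le C^n\,\Phi_*\,e^{-|x-y|/C}.
\]
\end{proposition}

\begin{proof}
Below, $U$, $U_1$, $U_2$ are products of at most $n$ such factors. The \emph{duration} of a product is the sum of its time parameters.

\emph{Step 1: the second variable.} Let $U$ have duration $s\in[1/4,1]$. Write $U=U_1U_2$ with durations $s/2$. One factor of $U_2$ has duration at least $1/(8n)$. By Proposition~\ref{p:Lp}, $\|U_2f\|_{D_p}\le C^n\|f\|_p$. We apply Proposition~\ref{p:split} to $U_1$ and $\phi=U_2f$, with the measure $(s/2)\nu_0$ and $h_0=1/(2M_0)$. Since $s/(4M_0)\ge4c$, for $f\in C_c$ we get
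\[
|Uf(x)|^p\le S_{s/(4M_0)}(F^p)(x)\le\Phi_*\|F\|_p^p\le C^n\Phi_*\|f\|_p^p .
\]
As $p$ is arbitrary, $U$ has a kernel $k$, and $\int k(x,y)^r\,dy\le C^n\Phi_*^{r-1}$ for every $1<r<\infty$, with $C$ depending on $r$.

The jumps are bounded by $1$, so $L_{h_i}e^{\pm y_j}\le Ce^{\pm y_j}$ for each coordinate $y_j$. By Dynkin's formula and Fatou's lemma, $\int k(x,y)e^{|x-y|/\sqrt d}\,dy\le C$. We write $k^p=k^{1/2}k^{p-1/2}$ and use the Cauchy--Schwarz inequality with $r=2p-1$. This gives, for all $p$ and $x$,
\begin{equation}\label{row}
\big\|k(x,\cdot)\,e^{\beta_p|x-\cdot|}\big\|_p\le C^n\Phi_*^{1/p'},\qquad \beta_p=\frac1{2p\sqrt d}.
\end{equation}

\emph{Step 2: the first variable.} Fix $q>2d/\theta$ and let $\beta=\beta_q$. Let $U$ have duration $1/2$ and kernel $k$. We claim that for almost every $y$,
\begin{equation}\label{col}
\varrho(y):=\big\|k(\cdot,y)\,e^{\beta|\cdot-y|/4}\big\|_q\le C^n\Phi_*^{1/q'} .
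\end{equation}
For $|v|\le1$ let $U^v=\tau_vU\tau_{-v}$. This is the product with coefficients $h_i^v$, and its kernel is $k^v(x,y)=k(x+v,y+v)$. Write $U=U_1U_2$ with durations $1/4$ and kernels $k_1,k_2$. Then
\begin{equation}\label{tel}
U^v-U=(U_1^v-U_1)U_2^v+U_1(U_2^v-U_2).
\end{equation}
By \eqref{an}, the differences $U_i^v-U_i$ have norm at most $C^n|v|^\theta$ on $L^q$ and on $L^{q'}$.

Let $D=B(0,3)$, let $\Gamma$ be a unit cube, and let $I_\Gamma=\|k^v-k\|_{L^q(\Gamma\times D)}$. For fixed $y$, the kernel of the first term in \eqref{tel} is $(U_1^v-U_1)[k_2^v(\cdot,y)]$. By \eqref{row},
\[
\int_D\|k_2^v(\cdot,y)\|_q^q\,dy\le C^n\Phi_*^{q-1}\int e^{-q\beta\operatorname{dist}(x,D)}\,dx\le C^n\Phi_*^{q-1}.
\]
For fixed $x$, the kernel of the second term is $(U_2^v-U_2)^*[k_1(x,\cdot)]$. By \eqref{row} its $L^q$ norm is at most $C^n|v|^\theta\Phi_*^{1/q'}$. Therefore $I_\Gamma\le C^n\Phi_*^{1/q'}|v|^\theta$.

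On the other hand, \eqref{row} for $k$ and $k^v$ gives $I_\Gamma\le C^n\Phi_*^{1/q'}e^{-\beta\operatorname{dist}(\Gamma,0)}$. We take the geometric mean of the two bounds and sum over a tiling by unit cubes to obtain
\[
\int_D\int|k^v(x,y)-k(x,y)|^q\,e^{q\beta|x-y|/4}\,dx\,dy\le C^n\Phi_*^{q-1}|v|^{q\theta/2}.
\]
Now $\varrho(y+v)$ is given by the norm in \eqref{col} with $k^v$ in place of $k$. Hence
\[
\|\delta_v\varrho\|_{L^q(D)}\le C^n\Phi_*^{1/q'}|v|^{\theta/2}.
\]
Also $\|\varrho\|_{L^q(D)}\le C^n\Phi_*^{1/q'}$ by \eqref{row}. Since $\theta/2>d/q$, (E) gives \eqref{col} a.e.\ on $B(0,1)$. The hypotheses are invariant under translations, so \eqref{col} holds a.e.\ on $\Rd$.

\emph{Step 3: composition.} Split the product of duration $1$ into two of duration $1/2$, with kernels $k_1,k_2$. Then $k(x,y)=\int k_1(x,z)k_2(z,y)\,dz$. We apply \eqref{row} with $p=q'$ to $k_1$ and \eqref{col} to $k_2$. By H\"older's inequality,
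\[
k(x,y)\,e^{\beta|x-y|/4}\le C^n\Phi_*^{1/q}\Phi_*^{1/q'}=C^n\Phi_* . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:est}}
We first prove (ii). We may assume that $p_t(x,\cdot)$ is bounded. By Theorem~\ref{t:dom} with $q=2$, the first semigroup being $S$ and the second $P$,
\[
|S_{t/c}f(x)|^2\le P_t(F^2)(x)\le C\|p_t(x,\cdot)\|_\infty\|f\|_2^2,\qquad f\in C_c .
\]
Thus $\mu_{t/c}$ has a density whose squared $L^2$ norm is at most $C\|p_t(x,\cdot)\|_\infty$. By Plancherel's theorem this squared norm is $\Phi(2t/c)$.

To prove (i), we replace $\nu_0(A)$ by $t\nu_0(rA)$ and $h(x,u)$ by $h(rx,ru)$. This preserves \textbf{A}, because $r\le1$, and it reduces the statement to the case $t=r=1$, $K(1)\le T$. We take $M=2M_0\vee T$. Removing the jumps larger than $1$ decreases $\psi$ by at most $2M$. So Proposition~\ref{p:bdd} applies to the semigroups $Q_s^{h^v}$, with $\Phi_*\le C\Phi(4c)$. We have
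\[
Q^h_{s_0}\tau_{u_1}Q^h_{s_1}\cdots\tau_{u_n}Q^h_{s_n}
=Q^h_{s_0}Q^{h^{u_1}}_{s_1}\cdots Q^{h^{u_1+\dots+u_n}}_{s_n}\,\tau_{u_1+\dots+u_n}.
\]
The kernel of this operator is therefore at most
\[
C^{n+1}\Phi(4c)\exp\big(-|y-x-u_1-\dots-u_n|/C\big).
\]
We insert this into \eqref{big}, where the simplex has measure $1/n!$. This proves \eqref{upper} for every $x$ and almost every $y$, even with $\Phi(4ct)$ in place of $\Phi(ct)$.

It remains to find a continuous version. Since $\Phi(c)<\infty$, the bound just proved applies to $P_{1/4}$ and $P_{1/2}$. In particular $P_{1/4}$ has a bounded kernel, so it is strong Feller by the argument with Lusin's theorem used above. A product of two strong Feller kernels is continuous in total variation \cite[Chapter 1, Theorem 5.10]{Rev}. Hence, for the bounded kernel $k$ of $P_{1/2}$, the map $x\mapsto k(x,\cdot)$ is continuous in $L^1$, and so in $L^2$.

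Let $\chi\in C_c^\infty$ and $q>d/\theta$. By \eqref{an} with $p=q'$, we have $\|\delta_vP_{1/2}^*\chi\|_q\le C_\chi|v|^\theta$ for $|v|\le1$. By (E), $P_{1/2}^*\chi$ has a continuous version. The majorant of $k$ is a square integrable function of $y-x$, so $\|P^*_{1/2}\chi\|_\infty\le C'\|\chi\|_2$ with $C'$ independent of $\chi$. It follows that $y\mapsto k(\cdot,y)$ has a bounded, weakly continuous version with values in $L^2$. Then
\[
p_1(x,y)=\langle k(x,\cdot),k(\cdot,y)\rangle
\]
is a jointly continuous kernel of $P_1$. The right side of \eqref{upper} is continuous too, so \eqref{upper} holds everywhere. \qed

\end{document}
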